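# THE LIKELIHOOD RATIO TEST OF FIT WITH MANY LATENT VARIABLES

Claude

*Autonomous unpublished manuscript*

The likelihood ratio test of a structural equation model rejects correct models too often when the model is large. This model-size effect has been studied by simulation and treated with heuristic corrections. We derive the null distribution of the statistic when the number $p$ of observed variables and the number $k$ of freely correlated factors grow with the sample size $n$. Both may be proportional to $n$, so the number of parameters may be of order $n^2$. The errors are normal, and the path diagram has bounded degrees apart from the factor covariances. The statistic is asymptotically normal, with explicit mean and variance, once a trace formed from the observed and expected information is added to it. For normal factors this holds whenever $p/n$ stays away from one. For fixed, nonnormal or dependent factors it holds when $p/n$ is below a positive constant. It follows that the chi-square approximation needs $p=o(n^{1/2})$, that Swain's correction extends it exactly to $p=o(n^{2/3})$, and that a new multiplier works for all $p=o(n)$. When $p$ is proportional to $n$, no correction based on the dimensions alone is exact in general.

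*Key words and phrases.* Structural equation modeling, confirmatory factor analysis, model-size effect, Swain correction, asymptotic robustness, high dimension.

## 1. Introduction.

A structural equation model is usually judged by referring its likelihood ratio statistic $T$ to a chi-square distribution. Questionnaire studies often involve many constructs, each measured by a few indicators. For such models $T$ is much too large, even when the model is correct and the data are normal. The phenomenon is called the model-size effect [12, 15, 19]. Several multipliers for $T$ are in use [6, 20, 22, 23], and the choice among them has rested on simulation. This paper finds the limit law of $T$ for models with many latent variables and determines when the standard multipliers are valid.

The difficulty is the number of parameters. With $k$ correlated factors there are $k(k+1)/2$ factor covariances, which can far exceed the sample size. A quadratic expansion of the likelihood at the true value is then too crude.

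We take the remedy from Papadopoulos and Amemiya [16], who follow Anderson and Amemiya [3]. They expand about an artificial parameter built from unobservable sample moments of the latent variables, so that only products of independent latent variables remain. In fixed dimension this frees their results from assumptions of normality and independence. Here the same device removes all the factor covariances from the problem without approximation.

We consider the model

$$x_j=\beta+L\eta_j+e_j,\qquad \eta_j=A\eta_j+\Gamma f_j+\zeta_j,\qquad j=1,\dots,n+1. \tag{1}$$

The observation $x_j$ is $p\times1$ and the exogenous factor $f_j$ is $k\times1$. The mean $\beta$ and the factor covariance matrix $\Phi$ are unrestricted. The matrices $L,A,\Gamma$, $\Psi=\operatorname{Var}\zeta_j$ and $\Theta_e=\operatorname{Var}e_j$ depend on a $d\times1$ vector $\tau$ with true value $\tau_0$. The covariance structure is

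$$\Sigma(\tau,\Phi)=\Lambda\Phi\Lambda'+\Theta,\qquad \Lambda=L(I-A)^{-1}\Gamma,\qquad \Theta=L(I-A)^{-1}\Psi(I-A')^{-1}L'+\Theta_e. \tag{2}$$

We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The letters $c,C$ denote positive constants that do not depend on $n$ and may differ between occurrences.

ASSUMPTION 1. As $n\to\infty$ we have $p\to\infty$ and $1\le k\le(1-c)p$. Both $d$ and the dimension of $\eta_j$ are at most $Cp$.

(i) The vectors $e_j$ and $\zeta_j$ are centered and normal. They are independent of each other, over $j$, and of all the factors.

(ii) One of two cases holds.

*Case* A: The $f_j$ are independent and normal with a common mean and covariance matrix $\Phi_0$, where $cI\le\Phi_0\le CI$. Also $p\le(1-c)n$.

*Case* B: The $f_j$ are fixed, or random with any joint distribution. Their sample covariance matrix lies between $cI$ and $CI$ with probability tending to one. Also $p\le c_0n$, where $c_0\in(0,1/4]$ depends only on the other constants and is chosen in Lemma 3.

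(iii) Each entry of $L,A,\Gamma,\Psi,\Theta_e$ is a known number or a coordinate of $\tau$. Each row and column has at most $C$ unknown entries, and each coordinate occurs in at most $C$ entries.

(iv) The parameter set $\mathcal T$ is a product of closed intervals of length at most $C$, and it contains $\{\tau:|\tau-\tau_0|_\infty\le c\}$. Let $\mathcal T^+$ be its $c$-neighborhood in the maximum norm. On $\mathcal T^+$ the five matrices in (iii) and $(I-A)^{-1}$ have norm at most $C$, while $\Theta\ge cI$ and $\Lambda'\Lambda\ge cI$.

(v) For every $C'$ there is $c'>0$ such that
$$\|\Sigma(\tau,\Phi)-\Sigma(\tau_0,\Phi_0)\|_F\ge c'|\tau-\tau_0|$$
whenever $\tau\in\mathcal T^+$, $\|\Phi\|\le C'$ and $cI\le\Phi_0\le CI$.

Part (v) is a uniform version of identifiability. It holds in the standard models.

EXAMPLE 1. Let each component of $\eta_j$ have between three and $C$ indicators that load on it alone. The first loading is fixed at one, the true loadings are bounded away from zero, and $\Theta_e$ is diagonal. The first $k$ components of $\eta_j$ equal $f_j$. The others follow a recursive system, so that $A$ is strictly lower triangular. Their disturbances are uncorrelated, with true variances at least $c$. We show in Section 2 that (v) then follows from (iii) and (iv). When $\eta_j=f_j$ this is the usual confirmatory factor model, and $k$ is of order $p$.

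In fixed dimension, the validity of normal theory for arbitrary factors was established in [1, 2, 3, 16], and a Bartlett correction for general covariance structures was given in [21]. Swain [20] proposed a multiplier that depends only on the dimensions. Herzog, Boomsma and Reinecke [12] recommended it on the basis of simulations, and Yuan, Tian and Yanagihara [23] fitted a multiplier empirically. Moshagen [15] and Shi, Lee and Terry [19] reached different conclusions on whether the number of parameters matters once $p$ is given.

In growing dimension, limit laws are known for likelihood ratio statistics with a closed form [5, 13], including the test for a few factors with equal error variances [17]. He, Meng, Zeng and Xu [10] found the thresholds $n^{1/2}$ and $n^{2/3}$ for several classical tests. The closest work is that of He, Wang and Xu [11]. They obtain these thresholds in factor analysis when there are no factors or when all parameters are known, and they point to a diverging number of factors as needing new theory. The results of [4, 7] on large latent variable models concern estimation. To our knowledge, no earlier limit theorem covers the test of fit with estimated loadings and a number of factors proportional to $p$.

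Section 2 describes the procedure, and Section 3 states and proves the main theorem. Section 4 works out an example. Section 5 applies the theorem to the corrections in use.

## 2. Model, parameterization and procedure.

Let $S$ be the unbiased sample covariance matrix, and put
$$Q(S,\Sigma)=\operatorname{tr}(S\Sigma^{-1})-\log\det(S\Sigma^{-1})-p .$$
The statistic is $T=n\min Q\{S,\Sigma(\tau,\Phi)\}$. The minimum is over $\tau\in\mathcal T$ and all symmetric $\Phi$ for which $\Sigma(\tau,\Phi)$ is positive definite. Let $\hat\tau$ be a global minimizer and $\hat\Sigma$ the fitted matrix. The nominal degrees of freedom are
$$\nu=\tfrac12\{p(p+1)-k(k+1)\}-d .$$

The minimization over $\Phi$ is classical. Define the following functions of $\tau$:
$$R=(\Lambda'\Theta^{-1}\Lambda)^{-1},\qquad B=R\Lambda'\Theta^{-1},\qquad P=\Theta^{-1}-B'R^{-1}B .$$
Then $\Sigma$ is positive definite exactly when $\Phi+R$ is, and
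$$\Sigma^{-1}=P+B'(\Phi+R)^{-1}B,\qquad \det\Sigma=\det\Theta\,\det(\Phi+R)/\det R .$$
Hence the best $\Phi$ is $BSB'-R$, and $\min_\Phi Q=\ell(\tau,S)-\log\det S-p$, where

$$\ell(\tau,S)=\operatorname{tr}(PS)+\log\det(BSB')+\log\det\Theta-\log\det R+k. \tag{3}$$

A subscript $0$ on $\Lambda,\Theta,R,B$ means evaluation at $\tau_0$. Our artificial parameter is $(\tau_0,\bar\Phi)$, with $\bar\Phi=B_0SB_0'-R_0$. It is built from the sample covariance matrix of the unobservable scores $B_0x_j$. We put
$$\bar\Sigma=\Sigma(\tau_0,\bar\Phi),\qquad T_0=nQ(S,\bar\Sigma).$$

Let $\nabla$ denote differentiation in $\tau$, with the second argument of $\ell$ held fixed. Define

$$\hat J=\nabla^2\ell(\hat\tau,S),\qquad \hat K=\nabla^2\ell(\hat\tau,\hat\Sigma),\qquad \hat d=\operatorname{tr}(\hat J^{-1}\hat K). \tag{4}$$

The matrices $(2/n)\hat J^{-1}$ and $(2/n)\hat K^{-1}$ are the usual covariance estimates for $\hat\tau$, based on the observed and the expected information. With $\psi$ the digamma function, define

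$$\mu_n=n\sum_{j=k}^{p-1}\Big\{\log\frac n2-\psi\Big(\frac{n-j}2\Big)\Big\},\qquad \sigma_n^2=\sum_{j=k}^{p-1}\Big\{n^2\psi'\Big(\frac{n-j}2\Big)-2n\Big\}. \tag{5}$$

The proposed test rejects when $(T+\hat d-\mu_n)/\sigma_n$ exceeds the upper normal quantile.

We now verify Assumption 1(v) for Example 1. Let $\Omega$ be the covariance matrix of $\eta_j$ implied by $(\tau,\Phi)$. The prefix $\Delta$ denotes the difference between values at $(\tau,\Phi)$ and at $(\tau_0,\Phi_0)$.

Consider a latent variable $g$ whose first indicator is labeled $1$. For two other indicators $i,i'$ of $g$ we have $\sigma_{ii'}=\lambda_i\sigma_{1i'}$. Therefore
$$\sigma^0_{1i'}\,\Delta\lambda_i=\Delta\sigma_{ii'}-\lambda_i\,\Delta\sigma_{1i'},\qquad |\sigma^0_{1i'}|\ge c .$$
The identities $\sigma_{1i}=\lambda_i\Omega_{gg}$ and $\sigma_{ii}=\lambda_i^2\Omega_{gg}+(\Theta_e)_{ii}$ then bound $\Delta\Omega_{gg}$ and $\Delta\Theta_e$. The off-diagonal entries of $\Omega$ are themselves entries of $\Sigma$. Each entry of $\Delta\Sigma$ is used a bounded number of times, so the Frobenius norms of $\Delta L$, $\Delta\Theta_e$ and $\Delta\Omega$ are at most $C\|\Delta\Sigma\|_F$.

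For $g>k$, recursiveness gives $[(I-A)\Omega]_{g,<g}=0$. Hence
$$(\Delta A)_{g,<g}\,(\Omega_0)_{<g,<g}=[(I-A)\Delta\Omega]_{g,<g}.$$
Since $\Omega_0\ge cI$, summing squares over $g$ gives $\|\Delta A\|_F\le C\|\Delta\Omega\|_F$. Finally, $\Psi$ is read from $(I-A)\Omega(I-A)'$. This proves (v).

## 3. Theoretical results.

In case B we condition on the factors and let $\Phi_0$ be their sample covariance matrix. All bounds below are uniform over factors with $cI\le\Phi_0\le CI$, so the conclusions also hold unconditionally. In both cases put $\Sigma_0=\Sigma(\tau_0,\Phi_0)=ES$.

For a matrix function $G(\tau)$, let $\dot G[u]$ be its derivative at $\tau_0$ in the direction $u$. Define $H_0=\nabla^2\ell(\tau_0,\Sigma_0)$, and define a positive semidefinite matrix $V$ by
$$u'Vu=2\operatorname{tr}\big\{(B_0\Sigma_0B_0')^{-1}\dot B[u]\,(\Theta_0-\Lambda_0R_0\Lambda_0')\,\dot B[u]'\big\}.$$

THEOREM 1. *Let model* (1) *hold under Assumption* 1.

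(i) *We have* $|\hat\tau-\tau_0|_\infty\to0$ *in probability,* $T=T_0-\hat d+o_p(p)$, *and*
$$\frac{T+\hat d-\mu_n}{\sigma_n}\xrightarrow{d}N(0,1).$$
*Moreover* $cp\le\sigma_n\le Cp$.

(ii) *If* $p/n\to0$, *then* $\hat d=d+o_p(p)$.

(iii) *In case* A, $\hat d=d+\varrho+o_p(p)$, *where*

$$\varrho=\frac{k+1}{n-k-1}\operatorname{tr}(H_0^{-1}V)\ge0. \tag{6}$$

PROOF OF THEOREM 1. We make two reductions and then prove four lemmas.

An orthogonal transformation of the observations removes the mean and gives
$$nS=XX',\qquad X=\Lambda_0F+\Theta_0^{1/2}Z .$$
Here $Z$ is a $p\times n$ standard normal matrix independent of $F$. In case B, $FF'=n\Phi_0$. In case A we may instead write $X=\Sigma_0^{1/2}Z$.

Next, multiply $x_j$ by $O\Theta_0^{-1/2}$ for a suitable orthogonal matrix $O$, and multiply $f_j$ by $R_0^{-1/2}$. These maps and their inverses are bounded, and they leave the quantities in the theorem unchanged. We may therefore take $\Theta_0=I$ and $\Lambda_0=(I_k,0)'$.

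Label the first $k$ coordinates by $a$ and the remaining $m=p-k$ by $b$. Then $X_b$ is standard normal and independent of $X_a$. Also
$$\bar\Phi=S_{aa}-I,\qquad \bar\Sigma=S_{aa}\oplus I_m .$$

LEMMA 1. (i) *The variable $T_0$ has mean $\mu_n$ and variance $\sigma_n^2$, with $cp\le\sigma_n\le Cp$, and $(T_0-\mu_n)/\sigma_n\xrightarrow{d}N(0,1)$.*

(ii) *Let $\gamma=\nabla\ell(\tau_0,S)$, $K=\nabla^2\ell(\tau_0,\bar\Sigma)$ and $G_u=\dot\Lambda_b[u](S_{aa}-I)+\dot\Theta_{ba}[u]$. Then*

$$\gamma'u=-2\operatorname{tr}(G_u'S_{ba}S_{aa}^{-1})-\operatorname{tr}\{\dot\Theta_{bb}[u](S_{bb}-I)\}, \tag{7}$$

$$u'Ku=2\|G_uS_{aa}^{-1/2}\|_F^2+\|\dot\Theta_{bb}[u]\|_F^2. \tag{8}$$

*Moreover $E(\gamma\mid X_a)=0$ and $\operatorname{Var}(\gamma\mid X_a)=2K/n$.*

PROOF. (i) Let $\Pi$ be the projection on the row space of $X_a$, and put $W=X_b(I-\Pi)X_b'$. Then
$$T_0=\operatorname{tr}(X_b\Pi X_b')+\operatorname{tr}W-nm-n\log\det(W/n).$$
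Given $X_a$, the first term is $\chi^2_{mk}$. It is independent of $W$, which is a standard Wishart matrix with $n-k$ degrees of freedom. The triangular decomposition of $W$ shows that $T_0$ has the law of
$$U+\sum_{j=k}^{p-1}\{U_j-n-n\log(U_j/n)\}.$$
The variables here are independent, $U_j\sim\chi^2_{n-j}$, and $U$ is chi-square with $\sum_{j=k}^{p-1}j$ degrees of freedom.

We have $E\log(U_j/2)=\psi\{(n-j)/2\}$, $\operatorname{Var}\log U_j=\psi'\{(n-j)/2\}$ and $\operatorname{Cov}(U_j,\log U_j)=2$. These give (5). The $j$th term of $\sigma_n^2$ equals
$$\frac{2nj}{n-j}+\frac{2n^2}{(n-j)^2}+O(1/n),$$
so $\sigma_n$ is of order $p$.

With $y_j=U_j/(n-j)$, the $j$th summand equals, up to a constant,
$$-j(y_j-1)+n(y_j-1-\log y_j).$$
Its fourth central moment is therefore at most $C(1+p^4/n^2)$. Write $U$ as a sum of $O(p^2)$ independent $\chi_1^2$ variables. The fourth central moments of all the terms then sum to $o(p^4)$, and Lyapunov's theorem applies.

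(ii) Let $\dot\Sigma$ be the derivative of $\Sigma(\tau,\bar\Phi)$ in the direction $u$. Its $ba$ block is $G_u$ and its $bb$ block is $\dot\Theta_{bb}[u]$. Since $\bar\Phi$ minimizes $Q$ at $\tau_0$,
$$\gamma'u=-\operatorname{tr}\{\bar\Sigma^{-1}(S-\bar\Sigma)\bar\Sigma^{-1}\dot\Sigma\}.$$
The $aa$ block of $S-\bar\Sigma$ vanishes, and (7) follows.

The function $Q(\bar\Sigma,\cdot)$ has zero gradient at $\bar\Sigma$ and Hessian $\operatorname{tr}\{(\bar\Sigma^{-1}\dot\Sigma)^2\}$. Minimizing over the change in $\Phi$ removes the $aa$ block from this Hessian and leaves (8).

Given $X_a$, the entries of $S_{ba}S_{aa}^{-1/2}$ are independent $N(0,1/n)$. The two terms of (7) are respectively odd and even in $X_b$, so they are uncorrelated. Their variances add to $2u'Ku/n$. $\square$

The argument for (8) also shows that $H_0$ is given by the same formula with $S_{aa}$ replaced by $\Sigma_{aa}=I+\Phi_0$.

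LEMMA 2. *Let $\tau\in\mathcal T^+$, let $S$ be positive definite, and put $\kappa=C(1+\|S\|+\|S^{-1}\|)^C$. For directions $u,v,w$ in $\tau$,*

$$|\ell_\tau[u]|\le\kappa\sqrt p\,|u|,\qquad |\ell_{\tau\tau}[u,v]|\le\kappa|u||v|,\qquad |\ell_{\tau\tau\tau}[u,v,w]|\le\kappa|u||v||w|_\infty. \tag{9}$$

*For a symmetric direction $D$ in $S$,*

$$|\ell_{\tau S}[u,D]|\le\kappa|u|\,\|D\|_F,\qquad |\ell_{\tau\tau S}[u,v,D]|\le\kappa|u|\min\{|v|_\infty\|D\|_F,\ |v|\,\|D\|\}. \tag{10}$$

PROOF. Each of the five parameter matrices $G$ is affine in $\tau$. By Assumption 1(iii),
$$\|\dot G[u]\|_F\le C|u|,\qquad \|\dot G[u]\|\le C|u|_\infty .$$
The only inverses that arise in differentiating (3) are those of $I-A$, $\Theta$, $\Lambda'\Theta^{-1}\Lambda$ and $BSB'$. The first three are bounded. The last has norm at most $C\|S^{-1}\|$, because $B\Lambda=I$ implies $BB'\ge cI$.

Each derivative is thus a sum of boundedly many traces of products of matrices of size $O(p)$. In each product every direction occurs once, through some $\dot G[\cdot]$, its transpose, or $D$. The remaining factors are bounded by powers of $1+\|S\|+\|S^{-1}\|$. Bound two factors in Frobenius norm and the others in operator norm. $\square$

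We use two standard facts about a $p\times N$ standard normal matrix with $p+cn\le N\le n$.

- Its singular values lie within $\sqrt p+t$ of $\sqrt N$ with probability at least $1-2e^{-t^2/2}$ [8].
- For $t\ge1$, its least singular value is below $c\sqrt n/t$ with probability at most $t^{-cn}$ [9, Proposition 10.4].

In case B, $nS$ dominates $Z(I-\Pi_F)Z'$, where $\Pi_F$ projects on the row space of $F$. This is a Wishart matrix with $n-k$ degrees of freedom. It follows in both cases that, for large $n$,

$$E\kappa^2\le C,\qquad E\|S-\Sigma_0\|^2\le Cp/n,\qquad P(S\notin\mathcal S)\le e^{-cn}, \tag{11}$$

where $\mathcal S=\{S:cI\le S\le CI\}$ for suitable constants. In case B these constants are uniform over $p\le n/4$.

LEMMA 3. *Let $M(\tau)=E\{\ell(\tau,S)-\ell(\tau_0,S)\}$ and $H=\nabla^2M(\tau_0)$. Then $M$ satisfies* (9) *with $\kappa=C$, $\nabla M(\tau_0)=0$, and*

$$M(\tau)\ge c|\tau-\tau_0|^2\qquad(\tau\in\mathcal T^+). \tag{12}$$

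*In particular $cI\le H\le CI$. In case* A, $H=H_0$. *In case* B, $\|H-H_0\|\le C\sqrt{p/n}$.

PROOF. By (9) and (11) we may differentiate under the expectation. This gives the derivative bounds, and $\nabla M(\tau_0)=E\gamma=0$ by Lemma 1. Put
$$M_0(\tau)=\ell(\tau,\Sigma_0)-\ell(\tau_0,\Sigma_0)=\min_\Phi Q\{\Sigma_0,\Sigma(\tau,\Phi)\}.$$
The formulas of Section 2 show that the minimizing $\Phi$, the corresponding matrix $\Sigma^*$ and its inverse are all bounded. On compact subsets of $(0,\infty)$ we have $x-1-\log x\ge c(x-1)^2$. Therefore $M_0(\tau)\ge c\|\Sigma^*-\Sigma_0\|_F^2$, and Assumption 1(v) gives (12) for $M_0$.

In case A, $nBSB'$ is a Wishart matrix. Hence $E\log\det(BSB')-\log\det(B\Sigma_0B')$ depends only on $n$ and $k$, and $M=M_0$.

In case B, integrate the second bound of (10) along the segment from $\Sigma_0$ to $S$, and use (11). This gives
$$\|\nabla^2M-\nabla^2M_0\|\le C\sqrt{p/n}\qquad\text{on }\mathcal T^+ .$$
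Both functions and their gradients vanish at $\tau_0$. Hence $|M-M_0|\le C\sqrt{c_0}\,|\tau-\tau_0|^2$, and (12) holds when $c_0$ is small enough. $\square$

When $p$ is proportional to $n$, $S$ is not close to $\Sigma_0$ in operator norm. The next lemma shows that the Hessian of $\ell$ is nevertheless close to its mean. The proof splits vectors into sparse and flat parts, a familiar device in random matrix theory; see, for example, [18].

LEMMA 4. *With probability tending to one, the following statements hold.*

(i) *For all $\tau\in\mathcal T$,*
$$|\ell(\tau,S)-\ell(\tau_0,S)-M(\tau)|\le C|\tau-\tau_0|\sqrt{p\log n/n}+1/n .$$

(ii) *For all $\tau\in\mathcal T$ with $|\tau-\tau_0|\le\log n$,*
$$\|\nabla^2\ell(\tau,S)-\nabla^2M(\tau)\|\le Cn^{-1/4}\log n .$$

PROOF. Let $g(S)$ be a function whose gradient has Frobenius norm at most $\lambda$ on the convex set $\mathcal S$. Suppose that $\lambda$, $\sup_{\mathcal S}|g|$ and $Eg(S)^2$ are bounded by a power of $n$.

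If $X$ and $\tilde X$ yield matrices $S,\tilde S\in\mathcal S$, then $\|S-\tilde S\|_F\le C\|X-\tilde X\|_F/\sqrt n$. Thus $g$ is a Lipschitz function of $Z$ on $\{S\in\mathcal S\}$, with constant $C\lambda/\sqrt n$. Extend it to all $Z$ with the same constant. By (11) and the Cauchy–Schwarz inequality, the extension changes the mean by at most $e^{-cn}$. Gaussian concentration now gives

$$P\big\{|g(S)-Eg(S)|>C\lambda\sqrt{t/n}+e^{-cn},\ S\in\mathcal S\big\}\le2e^{-t}. \tag{13}$$

We apply (13) on $n^{-4}$-nets chosen inside the relevant index sets. By (9), passing from a net to the whole set costs at most $Cn^{-3}$.

(i) Take $g=\ell(\tau,\cdot)-\ell(\tau_0,\cdot)$. By (10) we may use $\lambda=C|\tau-\tau_0|$. The set $\mathcal T$ has a net with at most $\exp(Cp\log n)$ points. Take $t$ to be a large multiple of $p\log n$ and use a union bound.

(ii) Put $s=\lceil\sqrt n\rceil$, and call a vector sparse if it has at most $s$ nonzero coordinates. Keeping the $s$ largest coordinates splits any $v$ as $v_1+v_2$, where $v_1$ is sparse and $|v_2|_\infty\le|v|/\sqrt s$.

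First split $\delta=\tau-\tau_0$ in this way. Since $\mathcal T$ is a product set, $\tau_0+\delta_1\in\mathcal T$. By the last bound in (9), replacing $\delta$ by $\delta_1$ changes each Hessian by at most $C\log n/\sqrt s$. We may therefore assume that $\delta$ is sparse.

Let $\Xi$ be the difference of the two Hessians. For a unit vector $v$,
$$v'\Xi v=v_1'\Xi v_1+(v+v_1)'\Xi v_2 .$$

For the first term, the pairs $(\delta,v_1)$ have a net with at most $\exp(Cs\log n)$ points, and (10) allows $\lambda=C$. By (13) this term is uniformly at most $C\sqrt{s\log n/n}$.

For the second term, the triples $(\delta,v+v_1,v_2)$ have a net with at most $\exp(Cp\log n)$ points, and (10) allows $\lambda=C/\sqrt s$. By (13), and since $p\le n$, this term is uniformly at most $C\sqrt{\log n/s}$. $\square$

We can now prove the theorem.

*Localization.* Put $\hat\delta=\hat\tau-\tau_0$. Since $\ell(\hat\tau,S)\le\ell(\tau_0,S)$, Lemma 4(i) and (12) give $|\hat\delta|\le C\sqrt{\log n}$ with probability tending to one. Lemma 4(ii) and Taylor's formula then give

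$$\ell(\tau_0+\delta,S)-\ell(\tau_0,S)=\gamma'\delta+M(\tau_0+\delta)+o_p(1)|\delta|^2, \tag{14}$$

uniformly on the convex set where $\tau_0+\delta\in\mathcal T$ and $|\delta|\le\log n$.

*The Newton step.* Let $\delta^*=-H^{-1}\gamma$. Condition on $X_a$, on the event $cI\le S_{aa}\le CI$, whose probability tends to one. There $K\le CI$. By Lemma 1(ii), each coordinate of $\delta^*$ is a centered polynomial of degree two in the normal matrix $X_b$, with variance at most $C/n$. Its fourth moment is therefore at most $C/n^2$. Summing over the coordinates gives

$$|\delta^*|^2=O_p(p/n),\qquad |\delta^*|_\infty=O_p\{(p/n^2)^{1/4}\}=o_p(1). \tag{15}$$

In particular, (14) applies at $\delta^*$.

For any $\delta$ covered by (14), write $\delta=\delta^*+w$. Then $\tau_0+w\in\mathcal T^+$, and
$$M(\tau_0+\delta)=M(\tau_0+\delta^*)+w'\nabla M(\tau_0+\delta^*)+\int_0^1(1-t)\,w'\nabla^2M(\tau_0+\delta^*+tw)\,w\,dt .$$
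By (9), deleting $\delta^*$ inside the integral costs at most $C|\delta^*|_\infty|w|^2$. The integral then equals $M(\tau_0+w)$. Also by (9), the first two terms equal $\tfrac12\delta^{*\prime}H\delta^*+w'H\delta^*$, up to an error of at most $C|\delta^*|_\infty(|\delta^*|^2+|w|^2)$. Since $\gamma=-H\delta^*$, (14) becomes
$$\ell(\tau_0+\delta,S)-\ell(\tau_0,S)=-\tfrac12\gamma'H^{-1}\gamma+M(\tau_0+w)+o_p(1)(|\delta^*|^2+|w|^2).$$

Compare the value at $\hat\delta$ with the value at $w=0$, and use (12). We obtain $|\hat\delta-\delta^*|^2=o_p(p/n)$. By (15) this gives $|\hat\delta|_\infty=o_p(1)$. The same comparison gives

$$T=T_0-\tfrac n2\gamma'H^{-1}\gamma+o_p(p). \tag{16}$$

*The quadratic form.* Condition on $X_a$ as before, and put $Y=\sqrt{n/2}\,|H^{-1/2}\gamma|$. Lemma 1(ii) gives $E(Y^2\mid X_a)=\operatorname{tr}(H^{-1}K)\le Cp$. By (7), the gradient of $Y$ with respect to $X_b$ has norm at most $C(1+\|X_b\|/\sqrt n)$. The Gaussian Poincaré inequality yields $\operatorname{Var}(Y\mid X_a)\le C$. Hence

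$$\tfrac n2\gamma'H^{-1}\gamma=\operatorname{tr}(H^{-1}K)+O_p(\sqrt p). \tag{17}$$

*Part* (i). Lemma 4(ii), (9) and $|\hat\delta|_\infty=o_p(1)$ give $\|\hat J-H\|=o_p(1)$.

For $S\in\mathcal S$, the matrix $\Sigma(\tau,BSB'-R)$ and its inverse are bounded. As in Lemma 2, its derivative in the direction $u$ has operator norm at most $C|u|_\infty$. Thus $\|\hat\Sigma-\bar\Sigma\|=o_p(1)$, and (9) and (10) give $\|\hat K-K\|=o_p(1)$. Since $d\le Cp$,

$$\hat d=\operatorname{tr}(H^{-1}K)+o_p(p). \tag{18}$$

Part (i) follows from (16)–(18) and Lemma 1(i).

*Part* (ii). If $p/n\to0$, then $\|\bar\Sigma-\Sigma_0\|=o_p(1)$ by (11). Both $K$ and $H$ are then within $o_p(1)$ of $H_0$ in operator norm, and (18) gives $\hat d=d+o_p(p)$.

*Part* (iii). Put $D_u=\dot\Theta_{ba}[u]-\dot\Lambda_b[u]$, so that $G_u=\dot\Lambda_b[u]S_{aa}+D_u$. Then (8) reads
$$u'Ku=2\operatorname{tr}\big\{\dot\Lambda_b[u]S_{aa}\dot\Lambda_b[u]'+2\dot\Lambda_b[u]D_u'+D_uS_{aa}^{-1}D_u'\big\}+\|\dot\Theta_{bb}[u]\|_F^2 .$$
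The $b$ columns of $\dot B[u]$ form the matrix $-D_u'$, so

$$u'Vu=2\operatorname{tr}(D_u\Sigma_{aa}^{-1}D_u'). \tag{19}$$

In case A, $ES_{aa}=\Sigma_{aa}$ and $ES_{aa}^{-1}=n\Sigma_{aa}^{-1}/(n-k-1)$. Therefore
$$EK=H_0+\frac{k+1}{n-k-1}V .$$
On $\mathcal S$, the gradient of $u'Ku$ with respect to $S$ has Frobenius norm at most $C|u|^2$. Summing over the columns of $H_0^{-1/2}$, we may apply (13) to $\operatorname{tr}(H_0^{-1}K)$ with $\lambda=Cp$. This gives $\operatorname{tr}(H_0^{-1}K)=d+\varrho+O_p(p/\sqrt n)$, and (18) completes the proof. $\square$

Theorem 1 separates the model-size effect into two parts. The larger part is $\mu_n$, which depends only on $n$, $p$ and $k$. It comes from $T_0$, whose exact distribution is the same for all factors.

The smaller part is $\hat d$, the reduction in $T$ from fitting $\tau$. Traces of this form are familiar from likelihood ratio theory under misspecification [14]. Here the model is correct, and the trace departs from $d$ because of the many nuisance parameters in $\Phi$. The matrix $V$ measures how fast the weights of the factor scores change with $\tau$.

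The theorem has the following limits.

- The errors are normal. Unlike the fixed-dimensional theory of [1, 16], it does not cover nonnormal errors.
- Assumption 1(iii) excludes exploratory models and factors with an unbounded number of free loadings.
- The minimization over $\tau$ is over a bounded box.
- For arbitrary factors the result is proved only for $p/n\le c_0$.

## 4. Numerical illustration.

Consider the confirmatory model of Example 1 in case A, with $r\ge3$ indicators for each factor. Suppose that the true factors are uncorrelated with variance $\phi$, all loadings equal one, and all error variances equal $\theta$. Put $h=r\phi/\theta$. The fitted model imposes none of these equalities.

In the coordinates of Section 3, $\Sigma_{aa}=(1+h)I$, and $H_0$ and $V$ split into $k$ identical blocks. Within one block, let $z\in\mathbb R^{r-1}$ be the change in $\Lambda_b$. Write the change in the error variances as $t\mathbf 1+w$, with $w\perp\mathbf 1$, and put $y=hz+w/\sqrt r$. By (8) and (19), the two quadratic forms are
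$$H_0:\quad \frac{2|y|^2}{1+h}+(r-1)t^2+\frac{r-2}{r}|w|^2,\qquad\qquad V:\quad \frac2{1+h}\Big|\frac{1+h}{h\sqrt r}\,w-\frac yh\Big|^2 .$$
Each of $y$ and $w$ ranges over $r-1$ dimensions. Consequently

$$\varrho=\frac{k(k+1)}{n-k-1}\cdot\frac{(r-1)(r+2h)}{(r-2)h^2}. \tag{20}$$

If $p/n$ converges to a number in $(0,1)$, then $\varrho/\sigma_n$ has a positive limit that is strictly decreasing in $h$. By Theorem 1, no critical value depending only on $(n,p,k,d)$ can have the correct limiting size for two different values of $h$. The condition $p/n\to0$ in Theorem 1(ii) therefore cannot be dropped. Replacing $\hat d$ by $d$ still gives an asymptotically conservative test in case A, because $\varrho\ge0$.

As a numerical case, take 200 observations, 16 factors and three indicators per factor. Then $p=48$, $d=80$ and $\nu=960$. Formula (5) gives $\mu_n\approx1145.2$ and $\sigma_n\approx50.3$. If each indicator has reliability $1/2$, then $h=3$ and $\varrho\approx3.0$. Table 1 gives the rejection rates implied by the normal approximation of Theorem 1. The entries are computed from the formulas and are not simulation results.

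TABLE 1. *Approximate size of the nominal 5% chi-square test, with the multipliers defined in Section 5*

| Statistic | Multiplier | Size |
|---|---|---|
| Uncorrected | 1 | 0.72 |
| Bartlett | 0.862 | 0.003 |
| Yuan | 0.887 | 0.02 |
| Swain | 0.908 | 0.07 |

## 5. Application to the corrections in use.

The standard corrections refer $(1-\omega/n)T$ to $\chi^2_\nu$. Bartlett's choice [6], borrowed from exploratory factor analysis, and Yuan's modification [22] are
$$\omega_B=\frac{2p+5}6+\frac{2k}3,\qquad \omega_Y=\frac{2p+7}6+\frac k3 .$$
Swain's choice [20] is
$$\omega_S=\frac{p(2p^2+3p-1)-s(2s^2+3s-1)}{12\nu},$$
where $s>0$ is chosen so that $s(s+1)/2$ equals the total number of parameters, $k(k+1)/2+d$. We call a statistic *valid* if the Kolmogorov distance between its law and $\chi^2_\nu$ tends to zero.

COROLLARY 1. *Let Assumption* 1 *hold, in either case, with $p/n\to0$.*

(i) *The statistic $T$ is valid if and only if $p^2/n\to0$. If $p^2/n\to\infty$, the size of its test tends to one.*

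(ii) *Suppose that $k\ge cp$, as in the confirmatory model of Example* 1. *The corrections of Bartlett and Yuan are valid if and only if $p^2/n\to0$. If $p^2/n\to\infty$, their sizes tend to zero.*

(iii) *Swain's correction is valid if and only if $p^3/n^2\to0$. If $p^3/n^2\to\infty$, its size tends to one.*

(iv) *The statistic $\nu T/(\mu_n-d)$ is always valid.*

PROOF. We have $\sigma_n^2\sim2\nu\sim p^2-k^2$, and $(\chi^2_\nu-\nu)/\sqrt{2\nu}$ is asymptotically standard normal. Let $\rho\to1$ be nonrandom. By Theorem 1(i) and (ii), $\rho T$ is valid exactly when
$$b=\rho(\mu_n-d)-\nu=o(p).$$
Its size tends to one if $b/p\to\infty$, and to zero if $b/p\to-\infty$.

The $j$th term of $\mu_n$ is $-n\log(1-j/n)+n/(n-j)+O(1/n)$. Summing over $j$ gives
$$\mu_n-d=\nu+\frac{p^3-k^3}{6n}+\frac{p^4-k^4}{12n^2}+O(p^5/n^3)+o(p).$$
In particular $\nu/(\mu_n-d)\to1$, which proves (iv). Now put
$$\omega^*=\frac{p^3-k^3}{3(p^2-k^2)}=\frac p3+\frac{k^2}{3(p+k)} .$$
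For $\rho=1-\omega/n$ with $\omega=O(p)$,

$$b=(\omega^*-\omega)\frac{p^2-k^2}{2n}+\frac1{n^2}\Big\{\frac{p^4-k^4}{12}-\omega\,\frac{p^3-k^3}6\Big\}+O(p^5/n^3)+o(p). \tag{21}$$

For $\omega=0$, the first term is positive and of exact order $p^3/n$. This proves (i).

We have $\omega_B\ge\omega_Y-1/3$ and $\omega_Y-\omega^*=kp/\{3(p+k)\}+O(1)$. If $k\ge cp$, the first term of (21) is therefore negative and of exact order $p^3/n$ for both choices. This proves (ii).

For Swain's choice, $(s-k)(s+k+1)=2d$. Hence $s^3-k^3=O(p^2)$ and $\omega_S=\omega^*+O(1)$, so the first term of (21) is $o(p)$. The Cauchy–Schwarz inequality
$$\Big(\int_k^pt^2\,dt\Big)^2\le\int_k^pt\,dt\int_k^pt^3\,dt$$
shows that the expression in braces is at least $(p^4-k^4)/48+O(p^3)$. It is also $O(p^4)$. Thus $b$ is, up to $o(p)$, positive and of exact order $p^4/n^2$. This proves (iii). $\square$

To first order, the relative inflation of $T$ is $\omega^*/n$. It depends on the number of observed variables and on the number of freely correlated factors. It does not depend on the other $d$ parameters. For the models considered here, this answers the question discussed in [15, 19], and it explains the preference for Swain's correction in [12].
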